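\documentclass[12pt]{article}

\usepackage[english]{babel}
\usepackage{amssymb,amsmath,a4wide,theorem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
{\theorembodyfont{\upshape}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
}
\numberwithin{equation}{section}
\renewcommand{\labelenumi}{{\rm(\roman{enumi})}}

\newcommand{\Cs}{{$C^*$-al\-ge\-bra}}
\newcommand{\her}{\mathrm{her}}
\newcommand{\Id}{\mathrm{id}}
\newcommand{\Prim}{\mathrm{Prim}}
\newcommand{\RR}{\mathrm{RR}}
\newcommand{\ep}{\varepsilon}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}

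\newenvironment{proof}[1][Proof:]
{\begin{trivlist}\item[]\textbf{#1} }
{\hbox{}\nobreak\hfill\quad\hbox{$\square$}\end{trivlist}}

\begin{document}

\title{Projections in crossed products by finite groups\\ and in inclusions of finite index}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract} \noindent We show that, for a finite group $G$, every non-zero
hereditary subalgebra of a quotient of $A \rtimes G$ contains a copy of a
non-zero hereditary subalgebra of a quotient of $A$. It follows that
topological dimension zero, the weak ideal property, residual (SP), and pure
infiniteness together with the ideal property pass to crossed products and
fixed point algebras of arbitrary actions of finite groups. This solves a
problem of Pasnicu and Phillips. For separable \Cs s these properties pass in
both directions along every inclusion of finite index. The ideal property
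itself is not preserved: it fails for a crossed product of a unital AF-algebra
by $\Z_2$.
\end{abstract}

\section{Introduction} \label{sec:intro}

\noindent A \Cs{} can lose much of its supply of projections when a finite
group of symmetries is adjoined to it. Elliott, \cite{Ell}, found an action of
$\Z_2$ on a simple AF-algebra whose crossed product is not of real rank zero.
One is thus led to ask which weaker conditions on projections do survive. The
question is hardest for non-simple algebras, where a group element can be inner
on one subquotient and outer on the next.

Several such conditions are tied together by the work of Pasnicu and R\o rdam,
\cite{PR}. They proved that a separable \Cs{} $A$ has \emph{topological
dimension zero}, meaning that the compact-open sets form a basis for
$\Prim(A)$, precisely when every non-zero hereditary subalgebra of every
quotient of $A \otimes \cO_2$ contains a non-zero projection. They also showed
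that a separable purely infinite \Cs{} of topological dimension zero can fail
to have real rank zero for only one reason, namely that some class in $K_0$ of
a subquotient does not lift.

Pasnicu and Phillips studied how these conditions behave under finite group
actions in \cite{PP1}, \cite{PP2}, and \cite{PP3}. They showed that crossed
products by finite \emph{abelian} groups preserve topological dimension zero
and the weak ideal property. They showed that crossed products by finite
\emph{abelian $2$-groups} preserve the property of being (residually)
hereditarily in an upwards directed class, see Remark~\ref{rm:her}. The latter
result covers residual (SP), residual hereditary infiniteness, and pure
infiniteness combined with the ideal property. They left open whether these
results hold for all finite groups, and whether the ideal property passes to
crossed products by finite groups. As far as we know, both problems have
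remained open.

We solve the first problem in the affirmative (Theorem~\ref{thm:groups}) and
the second in the negative (Theorem~\ref{thm:example}). Both halves of
\cite{PR} enter. The first half replaces a question about $\Prim(A \rtimes G)$
with a question about projections in hereditary subalgebras, and that question
can be answered locally, near a single pure state. The second half suggests
where to look for a counterexample: we arrange for a sum of two $K_0$-classes
to lift while no non-zero multiple of either summand does.

For the properties that are expressed by projections we can dispense with the
group. Theorem~\ref{thm:index} says that they are shared by the two algebras in
any separable inclusion of finite index. Results of this kind were known for
\emph{simple} \Cs s, through the work of Jeong and Osaka, \cite{JO}, Osaka,
\cite{Os}, and Izumi, \cite{Iz}. Their proofs rest on outerness, in the
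tradition of Kishimoto, \cite{Ki}. Ours uses a category argument in the pure
state space instead. Arguments of that type were applied to automorphisms by
Olesen and Pedersen in \cite{OP}.

Section~\ref{sec:prel} fixes the terminology and translates the properties
under study into statements about hereditary subalgebras.
Section~\ref{sec:local} contains the local analysis. The main results, their
corollaries, and the counterexample are in Section~\ref{sec:main}.

Ideals are closed and two-sided, and $\otimes$ is the minimal tensor product.
We write $\her(a)$ for the hereditary subalgebra generated by a positive
element $a$, $M(A)$ for the multiplier algebra of $A$, and $P(A)$ for its pure
state space. Separability is assumed only where it is stated.

\section{Properties of hereditary subalgebras} \label{sec:prel}

\noindent We first recall the properties to be studied and the tools to be
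used. We then introduce a notion of finite extension that covers both
directions of an inclusion of finite index.

\begin{remark}[Hereditary properties] \label{rm:her}
Following \cite{PP2}, a class $\cC$ of \Cs s is \emph{upwards directed} if it
contains every \Cs{} that has a subalgebra isomorphic to a member of $\cC$. A
\Cs{} is \emph{hereditarily in} $\cC$ if all its non-zero hereditary
subalgebras belong to $\cC$. It is \emph{residually hereditarily in} $\cC$ if
all its quotients are hereditarily in $\cC$. Both properties pass to hereditary
subalgebras, because a quotient of a hereditary subalgebra of $A$ is a
hereditary subalgebra of a quotient of $A$.

The class of \Cs s containing a non-zero projection gives \emph{property (SP)}
and \emph{residual (SP)}. The class of those containing an infinite (or a
properly infinite) positive element gives hereditary (proper) infiniteness and
its residual version.
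\end{remark}

\begin{remark}[The ideal property and its relatives] \label{rm:ip}
A \Cs{} $A$ has the \emph{ideal property} if each of its ideals is generated by
projections. It has the \emph{weak ideal property} if $(J/I) \otimes \cK$
contains a non-zero projection for all ideals $I \subsetneq J$ in $A$. It is
\emph{$K_0$-liftable} if $K_0(J) \to K_0(J/I)$ is onto for all such $I$ and
$J$. Topological dimension zero depends only on the lattice of ideals of $A$.
\end{remark}

\begin{remark}[Comparison] \label{rm:comp}
We use the following standard facts about Cuntz subequivalence $\precsim$, see
\cite[Section~2]{KR}. Let $a,b$ be positive. If $\|a-b\|<\ep$, then $(b-\ep)_+ =
w^*aw$ for some $w$. A projection $p \precsim a$ is also of the form $w^*aw$.
Polar decomposition of $a^{1/2}w$ gives an isomorphism from $\her(w^*aw)$ onto
a hereditary subalgebra of $\her(a)$.
\end{remark}

\begin{remark}[Excision] \label{rm:excision}
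A state is \emph{supported on} a hereditary subalgebra $H \subseteq A$ if its
restriction to $H$ has norm one. Let $\varphi$ be a pure state supported on
$H$, let $F$ be a finite subset of the unitization of $A$, and let $\ep>0$. By
the excision theorem of \cite{AAP} there is a positive contraction $h \in H$
with $\varphi(h)=1$ and $\|h(x-\varphi(x))h\|<\ep$ for $x \in F$. For small
$\eta>0$ the non-zero hereditary subalgebra $D=\her((h-1+\eta)_+)$ of $H$ then
has a support projection $p \in A^{**}$ with
$$\|p(x-\varphi(x))p\|<\ep, \qquad x \in F.$$
In particular, every non-empty open subset of $P(A)$ contains all pure states
supported on some non-zero hereditary subalgebra. If $H=A$ and $\varphi$ is
invariant under an automorphism of finite order, then $D$ can be chosen
invariant: define it by the average of the orbit of $h$, and decrease $\eta$.
\end{remark}

\noindent Parts (i) and (ii) of the next proposition are due to Pasnicu and
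R\o rdam; see also \cite{PP3}. Part (iii) is a variation on the same idea.

\begin{proposition} \label{prop:translate}
Let $A$ be a \Cs.
\begin{enumerate}
\item $A$ is purely infinite with the ideal property if and only if every
non-zero hereditary subalgebra of every quotient of $A$ contains an infinite
projection.
\item $A$ has topological dimension zero if and only if $A \otimes \cO_2$ has
residual (SP).
\item $A$ has the weak ideal property if and only if $A \otimes M_{2^\infty}$
has residual (SP).
\end{enumerate}
\end{proposition}

\begin{proof} (i). This is contained in \cite[Proposition~2.11]{PR}.

(ii). The algebra $A \otimes \cO_2$ is purely infinite and has the same ideal
lattice as $A$. All non-zero projections in its quotients are infinite. So the
claim is again contained in \cite[Proposition~2.11]{PR}. Separability is used
there only to see that an ideal corresponding to a compact-open set is
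generated by one positive element. This is always true, since the singly
generated ideals inside it form an increasing net with dense union.

(iii). The ideals of $A \otimes M_{2^\infty}$ are the algebras $J \otimes
M_{2^\infty}$ with $J$ an ideal in $A$. Each of $(J/I) \otimes \cK$ and $(J/I)
\otimes M_{2^\infty}$ contains a non-zero projection precisely when some matrix
algebra over $J/I$ does. This proves ``if''.

For ``only if'', let $d$ be a non-zero positive element of $(A/I) \otimes
M_{2^\infty}$. The ideal generated by $d$ contains a non-zero projection $p$,
and $[p] \le n[d]$ in the Cuntz semigroup for some $n$. Write $[p]=2^k[p']$,
where $p'$ is a projection and $2^k>n$. The Cuntz semigroup of a
$\mathcal{Z}$-stable \Cs{} is almost unperforated, \cite[Theorem~4.5]{Ror}, so
$p' \precsim d$. Hence $\her(d)$ contains a non-zero projection.
\end{proof}

\begin{remark}[Inclusions of finite index] \label{rm:index}
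An inclusion $B \subseteq A$ has \emph{finite index} if there are a conditional
expectation $E \colon A \to B$ and a constant $\kappa$ such that $\kappa E-\Id$
is completely positive. By a theorem of Frank and Kirchberg, \cite{FK}, it is
enough that $\kappa E - \Id$ be positive for some $\kappa$. Every inclusion of
finite index in the sense of Watatani, \cite{Wat}, qualifies.

If a finite group $G$ acts on $A$, then $A^G \subseteq A$ and $A \subseteq A
\rtimes G$ have finite index, with $\kappa=|G|$. Indeed, in each case the
canonical expectation is an average of $|G|$ many $^*$-homomorphisms, one of
which is the identity. For the crossed product, represent $A \rtimes G$ in
$M_{|G|}(A)$ and conjugate by the powers of a diagonal matrix whose entries are
the distinct $|G|$th roots of unity.
\end{remark}

\begin{definition} \label{def:finite}
A \Cs{} $C$ is \emph{finite over} a \Cs{} $B$ if there are a non-degenerate
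$^*$-homomorphism $\rho \colon B \to M(C)$ and a completely positive
$B$-bimodule map $T \colon C \to B$ such that $c \mapsto \rho(T(c))-c$ is
completely positive.
\end{definition}

\noindent We suppress $\rho$ from the notation, so that $c \le T(c)$ for $c \in
C^+$. Part (ii) below is the basic construction in the form given by Kajiwara,
Pinzari, and Watatani, \cite{KPW}. We include the short proof.

\begin{lemma} \label{lm:basic}
Let $B \subseteq A$ have finite index.
\begin{enumerate}
\item $A$ is finite over $B$.
\item $B$ is isomorphic to a hereditary subalgebra of a \Cs{} $A_1$ which is
finite over $A$, and which is separable if $A$ is.
\end{enumerate}
\end{lemma}

\begin{proof} (i). Take $T=\kappa E$. The inequality $c \le T(c)$ shows that an
approximate unit for $B$ is one for $A$.

(ii). Let $X$ be $A$ viewed as a Hilbert $B$-module with $\langle x,y \rangle =
E(x^*y)$, and let $A_1=\cK(X)$. Then $A$ acts non-degenerately on $X$ by left
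multiplication, $E$ is a projection on $X$, and the corresponding corner of
$A_1$ is isomorphic to $B$. For $x_1,\dots,x_n \in X$ we have
$$\Big\|\sum_i x_ix_i^*\Big\| = \|(x_i^*x_j)_{ij}\| \le \kappa
\|(E(x_i^*x_j))_{ij}\| = \kappa \Big\|\sum_i \theta_{x_i,x_i}\Big\|.$$
Let $u=\sum_i \theta_{u_i,u_i}$ run through a contractive approximate unit for
$A_1$ consisting of such finite sums, and put $T_u(S)=\sum_i S(u_i)u_i^*$. The
estimate above and the Cauchy--Schwarz inequality give $\|T_u\| \le \kappa$.
Moreover, $T_u(\theta_{x,y})=x\,u(y)^* \to xy^*$. Hence there is a bounded
$A$-bimodule map $T \colon A_1 \to A$ with $T(\theta_{x,y})=xy^*$.

Positive elements of $M_n(A_1)$ are limits of sums of matrices
$(\theta_{x_i,x_j})_{ij}$, so $T$ is completely positive. For $y_1,\dots,y_n \in
X$ and $w=\sum_j x_j^*y_j$ we have
$$\sum_{i,j} \langle y_i,(x_ix_j^*-\theta_{x_i,x_j})y_j \rangle =
E(w^*w)-E(w)^*E(w) \ge 0.$$
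Thus $T-\Id$ is completely positive too.
\end{proof}

\section{Local structure of finite extensions} \label{sec:local}

\noindent Throughout this section $C$ is a non-zero \Cs{} that is finite over
$B$, and $N=\|T\|$, so $N \ge 1$. The maps $\rho$ and $T$ extend normally to
the biduals. The extended $T$ is a $B^{**}$-bimodule map, and $c \le T(c)$ for
all positive $c \in C^{**}$. For $\varphi \in P(B)$ let $q_\varphi \in B^{**}$
be its support projection, and put $\sigma_\varphi=\varphi \circ T$. This is a
normal positive functional on $C^{**}$ of norm at most $N$, and
$\sigma_\varphi(c)=\sigma_\varphi(q_\varphi c q_\varphi)$.

\begin{lemma} \label{lm:pure} \mbox{}
\begin{enumerate}
\item If $r$ is a non-zero projection in $q_\varphi C^{**}q_\varphi$, then
$\sigma_\varphi(r) \ge 1$. In particular, $q_\varphi C^{**}q_\varphi$ is finite
dimensional.
\item For each positive contraction $x \in C$ the function $\varphi \mapsto
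\sigma_\varphi(xq_\varphi x)$ is upper semicontinuous on $P(B)$.
\end{enumerate}
\end{lemma}

\begin{proof} Write $q=q_\varphi$.

(i). We have $r \le T(r)=qT(r)q=\sigma_\varphi(r)q$, so $\sigma_\varphi(r) \ge
1$. The von Neumann algebra $qC^{**}q$ therefore contains at most $N$ mutually
orthogonal non-zero projections.

(ii). Let $b \in B$ be a positive contraction. Then $\|(1-b)q\|^2 \le
1-\varphi(b)$ and $bqb \le b$, whence $q \le b+2(1-\varphi(b))^{1/2}$. This
gives ``$\le$'' in the formula
$$\sigma_\varphi(xqx)=\inf_b \Big(\sigma_\varphi(xbx)+
2N(1-\varphi(b))^{1/2}\Big).$$
Letting $b$ converge strongly to $q$ gives ``$\ge$''. The right-hand side is an
infimum of continuous functions of $\varphi$.
\end{proof}

\noindent The map $T$ need not descend to a quotient of $C$. The next lemma
finds a quotient of $B$ that nevertheless controls a given subquotient of $C$.
For finite groups it plays the role of the incomparability theorems for prime
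ideals in \cite{LP} and \cite{Rie}.

\begin{lemma} \label{lm:ideals}
Let $J \subsetneq J'$ be ideals in $C$, with central support projections $z \le
z'$ in $C^{**}$. There are an ideal $I$ in $B$, a positive contraction $j \in
J$, and a non-empty open subset $O$ of $P(B/I)$ such that $IJ' \subseteq J$ and
$$q_\varphi(z'-z) \ne 0, \qquad \sigma_\varphi(z-j)<1/4, \qquad \varphi \in O.$$
The set $P(B/I)$ is of the form $\{\varphi \in P(B) : \sigma_\varphi(z) \le
\theta\}$ with $\theta \ge 0$. In particular, $I=0$ if $J=0$.
\end{lemma}

\begin{proof} Put $w(\varphi)=\sigma_\varphi(z)$ and
$w'(\varphi)=\sigma_\varphi(z')$. These functions are lower semicontinuous,
because $z$ and $z'$ are limits of increasing nets in $C$. The elements $T(z)$
and $T(z')$ are central in $B^{**}$, so $w$ and $w'$ are constant on
equivalence classes of pure states. Let
$$S=\{\varphi \in P(B) : q_\varphi(z'-z) \ne 0\}.$$
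Then $w'=w$ outside $S$, while $w' \ge w+1$ on $S$ by Lemma~\ref{lm:pure}~(i).

We claim that $(z'-z)b=0$ if $b \in B$ vanishes in the GNS representation of
every $\varphi \in S$. For each pure state $\varphi$ we have
$$\sigma_\varphi(b^*(z'-z)b)=\varphi(b^*b)\big(w'(\varphi)-w(\varphi)\big)=0.$$
If $c \in J'$ is a positive contraction, then $T(b^*zb)-T(b^*cb)$ thus defines
a lower semicontinuous affine function on the quasi-state space of $B$ which is
non-negative at the extreme points. By Bauer's minimum principle it is
non-negative everywhere. Letting $c$ increase to $z'$ we get
$T(b^*(z'-z)b)=0$, and so $b^*(z'-z)b=0$. This proves the claim. It follows in
particular that $S$ is non-empty.

Let $\theta$ be the supremum of $w$ over $S$. The set $\{w \le \theta\}$ is
closed and is a union of equivalence classes. It is therefore equal to $P(B/I)$
for an ideal $I$. As it contains $S$, the claim gives $IJ' \subseteq J$.

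Choose $\varphi_0 \in S$ with $w(\varphi_0)>\theta-1/4$, and a positive
contraction $j \in J$ with $\sigma_{\varphi_0}(j)>\theta-1/4$. The set
$$O=\{\varphi \in P(B/I) : w'(\varphi)>\theta, \; \;
\sigma_\varphi(j)>\theta-1/4\}$$
is open in $P(B/I)$ and contains $\varphi_0$. Since $w \le \theta$ on $O$, it
has the two required properties.
\end{proof}

\noindent We now turn to crossed products. The lemma below can be extracted
from the work of Kishimoto, \cite{Ki}, \cite{Ki2}, and of Olesen and Pedersen,
\cite{OP}. We give a direct proof of the form we need.

\begin{lemma} \label{lm:inner}
Let $\beta$ be an automorphism of a \Cs{} $A$ with $\beta^n=\Id$, let $H$ be a
non-zero hereditary subalgebra of $A$, and let $c \in A$. Suppose that
$$\delta:=\inf\{\|hc\beta(h)\| : h \in H^+, \; \|h\|=1\}>0.$$
Then the ideal generated by $H$ contains a non-zero $\beta$-invariant ideal $L$
on which $\beta$ is implemented by a unitary in $M(L)$.
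\end{lemma}

\begin{proof} Let $(\pi,\cH)$ be an irreducible representation of $A$, and let
$\xi$ be a unit vector in $\overline{\pi(H)\cH}$. Let $\varphi$ be the
corresponding pure state and $q$ its support projection. Then $\|qc\beta(q)\|
\ge \delta$. Indeed, suppose that $\varphi(c\beta(q)c^*)<\delta_1^2$ with
$0<\delta_1<\delta$. Approximating $q$ strongly, we find a positive contraction
$k \in H$ with $\varphi(c\beta(k)^2c^*)<\delta_1^2$ and with $\varphi((1-k)^2)$
as small as we like. Remark~\ref{rm:excision} then gives $h \in H^+$ of norm
one with $\|hc\beta(k)\|<\delta_1$ and $\|c\|\,\|(1-k)h\|<\delta-\delta_1$.
Hence $\|hc\beta(h)\|<\delta$, a contradiction.

In particular, $q$ and $\beta(q)$ are equivalent. So $\pi \circ \beta =
U\pi(\cdot)U^*$ for a unitary $U=U_\pi$, which we may take to satisfy $U^n=1$,
and
\begin{equation} \label{eq:range}
|\langle \pi(c)U\xi,\xi \rangle| \ge \delta\|\xi\|^2, \qquad \xi \in
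\overline{\pi(H)\cH}.
\end{equation}

Fix one such $\pi$. A unit eigenvector of $U_\pi$ defines a $\beta$-invariant
pure state $\psi$, and by irreducibility there is $v \in HA$ with
$\psi(v^*v)=1$. Put $c'=v^*c\beta(v)$, and choose $\ep>0$ with
$\delta(1-\ep)>\ep$. By Remark~\ref{rm:excision} there is a non-zero invariant
hereditary subalgebra $D$ of $A$ whose support projection $p$ satisfies
$$\|p(v^*v-1)p\|<\ep, \qquad \|p(c'-\psi(c'))p\|<\ep.$$
The first inequality shows that $D$ lies in the ideal generated by $H$. Let now
$(\pi,\cH)$ be any irreducible representation with $\pi(D) \ne 0$. The subspace
$\cH_D=\overline{\pi(D)\cH}$ is invariant under $U_\pi$. For a unit vector
$\zeta \in \cH_D$ we apply \eqref{eq:range} to $\xi=\pi(v)\zeta$ and get
$$\delta(1-\ep) \le |\langle \pi(c')U_\pi\zeta,\zeta \rangle| \le
|\psi(c')|\,|\langle U_\pi\zeta,\zeta \rangle|+\ep.$$
Thus $0$ is not in the numerical range of the restriction of $U_\pi$ to
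$\cH_D$.

Shrinking $D$, we can assume that $\beta$ has the same eigenvalues on all
non-zero invariant hereditary subalgebras of $D$. Suppose that $\omega \ne 1$
is one of them. Choose an eigenvector $y_1 \in D$ for $\omega$. Given $y_k$,
choose an eigenvector $x_{k+1}$ for $\omega$ in the invariant algebra
$\her(y_ky_k^*)$, and put $y_{k+1}=x_{k+1}y_k \ne 0$. Take an irreducible
representation $\pi$ and an eigenvector $\zeta$ of $U_\pi$, with eigenvalue
$\mu$, such that $\pi(y_n)\zeta \ne 0$. The vectors $\pi(y_k)\zeta$, $1 \le k
\le n$, are non-zero, lie in $\cH_D$, and have eigenvalues $\omega^k\mu$. These
numbers have sum zero, and the numerical range is convex. This is a
contradiction, so $\beta$ is the identity on $D$.

Let $L$ be the ideal generated by $D$. The formula $xdy \mapsto \beta(x)dy$,
for $x,y \in A$ and $d \in D$, preserves the $L$-valued inner product, because
$\beta$ fixes $DAD$. It defines a unitary in $M(L)$ that implements $\beta$.
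\end{proof}

\begin{proposition} \label{prop:crossed}
Let $\alpha$ be an action of a finite group $G$ on a \Cs{} $A$, let $J$ be an
ideal in $A \rtimes G$, and let $a \in A \rtimes G$ be a positive element
outside $J$. Then $\her(a+J)$ contains a subalgebra isomorphic to a non-zero
hereditary subalgebra of $A/I$ for some ideal $I$ in $A$. One can take $I=0$ if
$J=0$.
\end{proposition}

\begin{proof} Put $C=A \rtimes G$, with canonical unitaries $u_g$ and canonical
expectation $E \colon C \to A$. Then $C$ is finite over $A$, with $T=|G|E$.

\emph{The case $J=0$.} For a non-zero ideal $K$ in $A$, let $G_K$ be the
subgroup of those $g$ for which $\alpha_g$ preserves $K$ and is implemented on
$K$ by a unitary in $M(K)$. This group increases when $K$ shrinks. Among the
non-zero ideals inside the ideal generated by $E(a)$, choose $K$ such that
$G_0:=G_K$ is as large as possible. Then $G_0$ does not change if $K$ is
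replaced with a smaller non-zero ideal.

Let $v_g \in M(K)$ implement $\alpha_g$ for $g \in G_0$. The unitaries
$w_g=v_g^*u_g$ in $M(K \rtimes G_0)$ commute with $K$. They satisfy
$w_gw_h=\omega(g,h)w_{gh}$, where $\omega$ is a $2$-cocycle with values in the
unitary group of the center of $M(K)$. With $m=|G_0|$ and $\mu(g)=\prod_{k \in
G_0}\omega(g,k)$, the cocycle identity gives
$$\omega(g,h)^m=\mu(g)\mu(h)\mu(gh)^*.$$
Replace $K$ with the ideal cut out by a central element of small support. We
can then assume that all $\omega(g,h)$ and $\mu(g)$ have spectrum in very short
arcs. Divide $w_g$ by an $m$th root of $\mu(g)$ with the same property. The new
cocycle satisfies $\omega^m=1$, and its values still have spectrum in short
arcs, so they are scalars. The $w_g$ now span a finite dimensional \Cs{} $F$
that commutes with $K$, and $K \rtimes G_0 \cong K \otimes F$.

Let $a_0$ be the image of $a$ under the canonical expectation onto $A \rtimes
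G_0$. Since $KE(a)K \ne 0$, there are $k \in K$ and a minimal projection $f \in
F$ such that $y=kf$ satisfies $y^*a_0y \ne 0$. After scaling,
$$y^*ay=cf+\sum_{g \notin G_0}c_gu_g, \qquad c \in K^+, \quad \|c\|=1, \quad
c_g \in A.$$
Let $H=\her((c-1/2)_+) \subseteq K$, and let $g \notin G_0$. By
Lemma~\ref{lm:inner} and the choice of $K$, every non-zero hereditary
subalgebra of $H$ contains positive elements $h$ of norm one with
$\|hc_g\alpha_g(h)\|$ arbitrarily small. This norm stays small for all positive
contractions in $\her((h-1+\eta)_+)$ when $\eta$ is small. Treating the
elements $g$ one after the other, we find a single $h \in H^+$ of norm one with
$$\|hy^*ayh-hchf\|<1/4.$$
As $\|hch\| \ge 1/2$, the element $b=(hch-1/4)_+$ is non-zero. By
Remark~\ref{rm:comp}, $\her(bf)$ is isomorphic to a subalgebra of $\her(a)$.
And $\her(bf)$ contains $\overline{bKb}\,f$, which is isomorphic to the
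hereditary subalgebra $\overline{bKb}$ of $A$.

\emph{The general case.} Let $J'$ be the ideal generated by $J$ and $a$, and
take $I$, $j$, and $O$ from Lemma~\ref{lm:ideals}. The element $T(z)$ is
$G$-invariant, and hence so is $I$. Let bars denote images in $\bar C=(A/I)
\rtimes G$. Since $IJ' \subseteq J$, we have $(I \rtimes G) \cap J' \subseteq
J$, and so $\bar J'/\bar J \cong J'/J$.

By Remark~\ref{rm:excision} there is a positive element $h \in A/I$ of norm one
such that all pure states supported on $\her(h)$ belong to $O$. If $j' \in J$
is a contraction with $j' \ge j$, then
$$\|h(\bar j'-\bar j)h\| \le \|h\,\overline{T(j'-j)}\,h\| \le \sup_{\varphi \in
O}\sigma_\varphi(z-j) \le 1/4.$$
Letting $j'$ increase to $z$, we see that $s=h(1-\bar j)h$ has norm at most
$1/4$ as a multiplier of $\bar J$. Thus $(s-1/4)_+\bar J=0$.

Modulo $\bar J$ the element $(s-1/4)_+$ equals $(h^2-1/4)_+$. The latter acts
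non-trivially on $\bar J'/\bar J$, because $q_\varphi(z'-z) \ne 0$ for a pure
state $\varphi$ with $\varphi(h)=1$. Hence $L=\{x \in \bar J' : x\bar J=0\}$ is
a non-zero ideal in $\bar C$. It maps injectively onto an ideal in $J'/J$. As
$a+J$ is full in $J'/J$, this ideal meets $\her(a+J)$ non-trivially. So
$\her(a+J)$ contains a copy of a non-zero hereditary subalgebra of $(A/I)
\rtimes G$, and the first case applies.
\end{proof}

\noindent For a general finite extension we do not obtain an embedding of a
hereditary subalgebra. We can, however, transport its projections.

\begin{proposition} \label{prop:transfer}
Suppose that $C$ is finite over $B$, and that both are separable. Let $J$ be an
ideal in $C$, and let $a \in C^+ \setminus J$. There are an ideal $I$ in $B$,
with $I=0$ if $J=0$, a non-zero hereditary subalgebra $H$ of $B/I$, and a norm
continuous map $e \mapsto \hat e$ from the projections in $H$ to the
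projections in $C/J$, such that:
\begin{enumerate}
\item $\hat e \ne 0$ if $e \ne 0$;
\item $\hat e \precsim a+J$;
\item if $e=e_1+e_2$ is a sum of orthogonal projections, then $\hat e_1 \perp
\hat e_2$ and $\hat e \sim \hat e_1+\hat e_2$.
\end{enumerate}
\end{proposition}

\begin{proof} Let $J'$ be the ideal generated by $J$ and $a$, and take $I$,
$j$, and $O$ from Lemma~\ref{lm:ideals}. Put $\ep=1/(16N)$. Let $\cX$ be the
set of contractions of the form $y^*ay$ with $y \in C$, and let $(x_n)$ be a
dense sequence in $\cX$. Let $Z_n$ be the set of all $\varphi \in O$ for which
$x=x_n$ satisfies
\begin{equation} \label{eq:Z}
\sigma_\varphi(x-xq_\varphi x) \le \ep, \qquad
\sigma_\varphi\big((1-j)x(1-j)\big) \ge 3/4.
\end{equation}
By Lemma~\ref{lm:pure}~(ii), $Z_n$ is closed in $O$.

We show that the sets $Z_n$ cover $O$. Let $\varphi \in O$. By
Lemma~\ref{lm:pure}~(i) there is a minimal projection $r$ of $C^{**}$ below
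$q_\varphi(z'-z)$. The irreducible representation determined by $r$ annihilates
$J$ but not $J'$, so it does not annihilate $a$. Hence there are $t>0$ and a
partial isometry $w \in C^{**}$ with $w^*w=r$ and $ww^* \le
1_{[t,\infty)}(a)$. Put $g(s)=\max\{s,t\}^{-1/2}$, and let $v$ run through a
net of contractions in $C$ that converges $^*$-strongly to $w$. The elements
$v^*g(a)ag(a)v$ belong to $\cX$ and converge strongly to $r$. Along this net
the two left-hand sides in \eqref{eq:Z} converge to
$\sigma_\varphi(r-rq_\varphi r)=0$ and to $\sigma_\varphi(r) \ge 1$, where we
have used that $jr=0$. Both expressions are norm continuous in $x$, so $\varphi
\in Z_n$ for some $n$.

The space $P(B/I)$ is Polish, \cite[Proposition~4.3.2]{Ped}, so some $Z_n$ has
non-empty interior. Put $x=x_n$. By Remark~\ref{rm:excision} there is a
non-zero hereditary subalgebra $H$ of $B/I$ such that every pure state
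supported on $H$ belongs to $O$ and satisfies \eqref{eq:Z}.

Since $IJ' \subseteq J$, the algebra $B/I$ acts by multipliers on $J'/J$. Let
$\bar x=x+J \in J'/J$. For a non-zero projection $e \in H$ put $d(e)=e\bar xe$,
and let $b \in B$ be a positive contraction that lifts $e$. If $\varphi \in
P(B/I)$ and $\varphi(e)=1$, then $bq_\varphi=q_\varphi$, so $q_\varphi \le b$.
The positive element $c=b(x-xbx)b$ of $J'$ lifts $d(e)-d(e)^2$, and $c \le
T(c)$. Therefore
\begin{equation} \label{eq:almost}
\|d(e)-d(e)^2\| \le \|T(c)+I\| = \sup_{\varphi(e)=1}\sigma_\varphi(x-xbx) \le
\sup_{\varphi(e)=1}\sigma_\varphi(x-xq_\varphi x) \le \ep.
\end{equation}
For the same states $\varphi$ we have $\sigma_\varphi((1-j)x(1-j)z) \le
\sigma_\varphi(z-j)<1/4$. Together with \eqref{eq:Z} this gives
$$1/2 \le \sigma_\varphi(x(1-z))=\sigma_\varphi(bxb(1-z)) \le N\|d(e)\|.$$
By \eqref{eq:almost} the spectrum of $d(e)$ lies in $[0,2\ep] \cup [1-2\ep,1]$,
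and we have just seen that $\|d(e)\|>2\ep$. Hence
$$\hat e=1_{[1/2,1]}(d(e))$$
is a non-zero projection. It depends continuously on $e$, and $\|\hat e-d(e)\|
\le 1/8$. Put $\hat 0=0$. Now (i) holds, and (ii) holds because $\hat e
\precsim d(e) \precsim \bar x \precsim a+J$.

Let finally $e=e_1+e_2$ as in (iii). The elements $d(e_1)$ and $d(e_2)$ are
orthogonal, and
$$e_1\bar xe_2\bar xe_1 \le e_1\bar x(1-e_1)\bar xe_1 \le d(e_1)-d(e_1)^2.$$
Thus $\|d(e)-d(e_1)-d(e_2)\|=\|e_1\bar xe_2\| \le 1/4$. It follows that $\|\hat
e-\hat e_1-\hat e_2\| \le 1/2$, which proves (iii).
\end{proof}

\section{The main results} \label{sec:main}

\noindent We can now solve the problems described in the introduction. We begin
with the positive results.

\begin{theorem} \label{thm:groups}
Let a finite group $G$ act on a \Cs{} $A$, and let $\cC$ be an upwards directed
class of \Cs s. If $A$ is hereditarily in $\cC$, then so are $A \rtimes G$ and
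$A^G$. If $A$ is residually hereditarily in $\cC$, then so are $A \rtimes G$
and $A^G$.
\end{theorem}

\begin{proof} The statements about $A \rtimes G$ follow from
Proposition~\ref{prop:crossed}. The fixed point algebra is isomorphic to the
corner of $A \rtimes G$ given by the multiplier $|G|^{-1}\sum_g u_g$, so
Remark~\ref{rm:her} applies to it.
\end{proof}

\begin{corollary} \label{cor:five}
Let a locally finite group $G$ act on a \Cs{} $A$. Each of the following
properties passes from $A$ to $A \rtimes G$, and also to $A^G$ if $G$ is finite:
\begin{itemize}
\item[{\rm(a)}] property (SP),
\item[{\rm(b)}] residual (SP),
\item[{\rm(c)}] pure infiniteness together with the ideal property,
\item[{\rm(d)}] topological dimension zero,
\item[{\rm(e)}] the weak ideal property.
\end{itemize}
\end{corollary}

\begin{proof} The statements about crossed products in
Theorem~\ref{thm:groups} extend to locally finite groups. Indeed, let $a$ be
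positive and outside an ideal $J$ in $A \rtimes G$, and put $\ep=\|a+J\|/3$.
There are a finite subgroup $F$ and a positive $b \in A \rtimes F$ with
$\|a-b\|<\ep$. By Remark~\ref{rm:comp}, $\her(a+J)$ contains a copy of the
non-zero hereditary subalgebra generated by $(b-\ep)_+$ in $(A \rtimes F)/(J
\cap (A \rtimes F))$.

This proves the corollary for (a) and (b), and for (c) by
Proposition~\ref{prop:translate}~(i). For (d) and (e), apply case (b) to the
actions on $A \otimes \cO_2$ and on $A \otimes M_{2^\infty}$ that are trivial
on the second factor, and use Proposition~\ref{prop:translate}~(ii) and (iii).
\end{proof}

\begin{theorem} \label{thm:index}
Let $B \subseteq A$ be an inclusion of separable \Cs s of finite index. Then
$A$ has any one of the properties {\rm(a)--(e)} of Corollary~\ref{cor:five} if
and only if $B$ has that property.
\end{theorem}

\begin{proof} The inclusion still has finite index after tensoring with $\cO_2$
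or with $M_{2^\infty}$. By Proposition~\ref{prop:translate} it is therefore
enough to treat (a), (b), and (c). These three properties pass to hereditary
subalgebras. By Lemma~\ref{lm:basic} it remains to show that each of them
passes from a separable \Cs{} $B$ to any separable \Cs{} $C$ that is finite
over $B$.

Let $J$ be an ideal in $C$, with $J=0$ in case (a), and let $a \in C^+
\setminus J$. Take $I$, $H$, and $e \mapsto \hat e$ from
Proposition~\ref{prop:transfer}. In all three cases $H$ contains a non-zero
projection $f$. Then $\hat f$ is equivalent to a non-zero projection in
$\her(a+J)$. This settles (a) and (b).

In case (c) the quotient $B/I$ is purely infinite, so $f$ is properly infinite,
\cite[Theorem~4.16]{KR}. Choose orthogonal subprojections $e$ and $e'$ of $f$,
both equivalent to $f$. Write $e=e_1+e_2$ with $e_1 \sim e$ and $e_2 \ne 0$.
Equivalent orthogonal projections are homotopic, so both $e$ and $e_1$ are
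homotopic to $e'$ in $H$. By continuity, $\hat e \sim \hat e_1$. As $\hat e
\sim \hat e_1+\hat e_2$ and $\hat e_2 \ne 0$, the projection $\hat e$ is
infinite. It is equivalent to a projection in $\her(a+J)$, and
Proposition~\ref{prop:translate}~(i) completes the proof.
\end{proof}

\noindent In particular, when a finite group $G$ acts on a separable \Cs{} $A$,
each of the five properties holds either for all of $A^G$, $A$, and $A \rtimes
G$, or for none of them.

\begin{corollary} \label{cor:rr0}
Let $B \subseteq A$ be an inclusion of separable \Cs s of finite index.
\begin{enumerate}
\item $\RR(A \otimes \cO_2)=0$ if and only if $\RR(B \otimes \cO_2)=0$.
\item If one of the two algebras is purely infinite and of real rank zero, then
the other is purely infinite, and it has real rank zero if and only if it is
$K_0$-liftable.
\end{enumerate}
\end{corollary}

\begin{proof} By \cite[Corollary~4.3]{PR}, a separable \Cs{} has topological
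dimension zero if and only if its tensor product with $\cO_2$ has real rank
zero. By \cite[Theorem~4.2]{PR}, a separable purely infinite \Cs{} has real
rank zero if and only if it has topological dimension zero and is
$K_0$-liftable. Combine these results with cases (c) and (d) of
Theorem~\ref{thm:index}.
\end{proof}

\noindent The ideal property is absent from the list in
Corollary~\ref{cor:five}. Pasnicu and Phillips showed in \cite{PP1} that it
need not pass to fixed point algebras, and we now show that it need not pass to
crossed products. That a boundary map in $K$-theory can destroy the ideal
property of an extension is known from \cite{Pas}. Here we arrange for this
obstruction to disappear in the crossed product by a symmetry, and then use
duality.

\begin{theorem} \label{thm:example}
There is an action of $\Z_2$ on a unital AF-algebra $A$ such that $A \rtimes
\Z_2$ does not have the ideal property. This crossed product is not
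$K_0$-liftable.
\end{theorem}

\begin{proof} Let $D$ be an irrational rotation algebra with canonical unitary
generators $u$ and $v$, and let $\beta$ be the flip, given by $\beta(u)=u^*$
and $\beta(v)=v^*$. The class $[u]$ has infinite order in $K_1(D) \cong \Z^2$.
The crossed product $D \rtimes_\beta \Z_2$ is an AF-algebra, see \cite{BK} and
\cite{ELPW}.

Identify $(0,1)$ with the unit circle minus the point $1$ by $t \mapsto e^{2\pi
it}$. Functional calculus for $u$ then gives a $^*$-homomorphism $\gamma \colon
C_0((0,1)) \to D$, which intertwines the reflection $t \mapsto 1-t$ with
$\beta$. Let $D_0$ be the hereditary subalgebra generated by the image of
$\gamma$. It is $\beta$-invariant, and $\gamma$ extends to a unital equivariant
$^*$-homomorphism from $C([0,1])$ to $M(D_0)$. Put
$$C=\big\{\big(d+\gamma(f),f(0),f(1)\big) : d \in D_0, \; f \in C([0,1])\big\}
\subseteq M(D_0) \oplus \C \oplus \C.$$
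This is a unital \Cs, and there is an extension
$$0 \longrightarrow D_0 \longrightarrow C \longrightarrow \C \oplus \C
\longrightarrow 0.$$
The flip extends to an automorphism of $C$ of order two that interchanges the
two copies of $\C$.

Let $A=C \rtimes \Z_2$. It is an extension of $(\C \oplus \C) \rtimes \Z_2
\cong M_2$ by $D_0 \rtimes \Z_2$. The latter is a hereditary subalgebra of $D
\rtimes \Z_2$, and hence is AF. By Brown's extension theorem, \cite{Bro}, $A$
is an AF-algebra. Equip $A$ with the dual action. By Takai duality, $A \rtimes
\Z_2 \cong M_2(C)$.

Let $L \subseteq C$ be the pre-image of $0 \oplus \C$. The projection $(0,1)$
lifts to the self-adjoint element of $L$ given by the function $f(t)=t$. The
exponential map $K_0(L/D_0) \to K_1(D_0)$ therefore sends its class, up to
sign, to an element whose image in $K_1(D)$ is $[u]$. As $[u]$ has infinite
order, the exponential map is injective, and so $K_0(L) \to K_0(L/D_0) \cong
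\Z$ is zero. Hence $M_2(C)$ is not $K_0$-liftable. Moreover, every projection
in $M_2(L)$ has rank zero in $M_2(L/D_0)$, and so belongs to $M_2(D_0)$. The
ideal $M_2(L)$ is thus not generated by its projections.
\end{proof}

\noindent We close by noting that the hypotheses in the positive results cannot
be dropped.

\begin{example} \label{ex:sharp}
Let $A$ be as in Theorem~\ref{thm:example}, and let $\Z_2$ act on $A \otimes
\cO_\infty$ through the first factor. This algebra is purely infinite and of
real rank zero. Its crossed product is purely infinite and has the ideal
property, by Corollary~\ref{cor:five}. But the crossed product is not
$K_0$-liftable, by \cite[Lemma~3.4]{PR}, and so it does not have real rank
zero. The $K$-theoretic condition in Corollary~\ref{cor:rr0}~(ii) is therefore
needed already for $\Z_2$.

Corollary~\ref{cor:five} fails for the group $\Z$, since $\cO_2 \rtimes \Z
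\cong \cO_2 \otimes C(\mathbb{T})$ for the trivial action. Here $\cO_2$ has all
five properties, while $\cO_2 \otimes C(\mathbb{T})$ has none of them. The same
pair shows that Theorem~\ref{thm:index} fails if one only asks for a faithful
conditional expectation.
\end{example}

\end{document}
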